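\documentclass[3p,square]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Sp}{\mathbb S_+}
\newcommand{\dif}{{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\begin{frontmatter}

\title{Krylov's Estimate in Infinite Dimensions via Convex Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov's estimate for It\^o processes is proved with a constant and an exponent that do not depend on the dimension. The Gaussian measure replaces the Lebesgue measure, and the covariance is an invertible Hilbert--Schmidt perturbation of the identity with no regularity. It follows that an infinite-dimensional It\^o process of this kind has an absolutely continuous law at almost every time, and that the corresponding stochastic equations with Borel coefficients have weak solutions. For stationary Kolmogorov equations we obtain absolute continuity with a Borel diffusion matrix, and a sharp entropy inequality. We also show that an integrable perturbation of the Ornstein--Uhlenbeck drift gives a density in $L(\ln L)^{1/2}$. This exponent is optimal, and closes the gap left by Bogachev, Shaposhnikov and Shaposhnikov, who reached the exponents below $1/4$. The proofs combine a Fenchel--Legendre inequality, a transport problem with a density constraint, and the de la Vall\'ee-Poussin theorem.
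\end{abstract}

\begin{keyword}
Krylov's estimate \sep Kolmogorov equation \sep Gaussian measure \sep Logarithmic Sobolev inequality \sep Convex duality.
\MSC[2020] 60H10, 60H15, 35Q84, 28C20
\end{keyword}

\end{frontmatter}

\section{Introduction}

Estimates on the distribution of an It\^o process are the basis of the theory of diffusions with discontinuous coefficients. See \cite{Kr} for their role in stochastic control, and \cite{BKRS} for their role in the study of Kolmogorov equations. This paper is about such estimates in infinite dimensions, when the diffusion matrix is neither constant nor regular.

Fix $T>0$, and let $X$ be an It\^o process in $\R^d$ with bounded drift $b$ and bounded, uniformly positive covariance $a$. Krylov's estimate \cite[Chapter 2]{Kr} states that
\begin{equation}\label{eq:kr}
\E\int_0^T|g(t,X_t)|\,\dif t\le C\|g\|_{L^{d+1}([0,T]\times\R^d)}.
\end{equation}
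It shows that $X_t$ has a density for almost every $t$, and it yields weak solutions of stochastic equations with Borel coefficients. The constant, the exponent and the Lebesgue measure in \eqref{eq:kr} all lose their meaning when $d=\infty$. The natural reference measure is then Gaussian. For \emph{constant} coefficients, the Cameron--Martin and Feldman--H\'ajek theorems say when the law of $X_t-X_0$ is absolutely continuous with respect to that of a Brownian motion at time $t$: exactly when $b\in\ell^2$, $a-I$ is Hilbert--Schmidt, and $a$ is invertible.

For variable coefficients, much of the work concerns probability solutions $\mu$ of the stationary Kolmogorov equation
\begin{equation}\label{eq:stat0}
\int\big[\tr(A\nabla^2\phi)+(v-x)\cdot\nabla\phi\big]\,\dif\mu=0\quad\text{for all test functions }\phi .
\end{equation}
The standard Gaussian measure $\gamma$ corresponds to $A=I$ and $v=0$. Suppose first that $A=I$. Shigekawa \cite{Sh} constructed a solution $\mu=f\gamma$ for bounded $|v|$. Bogachev and R\"ockner \cite{BR} proved that every solution with $|v|\in L^2(\mu)$ has a density $f$, with $\sqrt f$ in the Gaussian Sobolev space. Bogachev, Shaposhnikov and Shaposhnikov \cite{BSS} obtained a density when only $|v|\in L^1(\mu)$, through a dimension-free bound on
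\begin{equation}\label{eq:alpha}
\int f\,[\ln(1+f)]^\alpha\,\dif\gamma
\end{equation}
for $\alpha<1/4$. In the gradient case $v=\nabla f/f$, Ledoux's inequality \cite{Le} gives $\alpha=1/2$. That inequality does not apply in general, because $\nabla f$ need not be integrable \cite{BPS}, and the range $1/4\le\alpha\le1/2$ was left open. For $|v|\in L^p(\mu)$ with $p>2$, Bogachev, Kosov and Shaposhnikov \cite{BKS} reached $\alpha<\min\{2,(p+2)/4\}$. Non-constant $A$ was treated in infinite dimensions by Bogachev, Krylov and R\"ockner \cite{BKR}. Their method integrates by parts and needs derivatives of $A$.

Two questions therefore arise. Is there an infinite-dimensional form of \eqref{eq:kr} under the conditions of Cameron--Martin and Feldman--H\'ajek, with no regularity of the coefficients? And what is the best exponent in \eqref{eq:alpha}? To our knowledge both have remained open. We answer them in terms of the function
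\[
\Lambda(a):=\tr(a-I-\ln a),
\]
which is finite exactly under the Feldman--H\'ajek condition. If $X_0=0$ and $1+8T|b|^2+\Lambda(a)\le N$, then in every dimension $d\le\infty$,
\begin{equation}\label{eq:main}
\frac1T\,\E\int_0^T|g(t,X_t)|\,\dif t\le 80\Big(\frac1T\,\E\int_0^T|g(t,B_t)|^p\,\dif t\Big)^{1/p},\qquad p=1+14N,
\end{equation}
where $B$ is a standard Brownian motion (Theorem \ref{thm:ito}). Every solution of \eqref{eq:stat0} with $|v|+\Lambda(A)\in L^1(\mu)$ has a density, and
\begin{equation}\label{eq:main2}
\int f\sqrt{2\ln(1+f)}\,\dif\gamma\le\int\big(|v|+\Lambda(A)\big)\,\dif\mu+3 .
\end{equation}
For $A=I$ and $|v|\in L^p(\mu)$, the best exponent in \eqref{eq:alpha} is $p/2$, for every $p\ge1$ (Theorem \ref{thm:stat}).

Our bound with exponent $p/2$ is a stationary analogue of an estimate in the work of Fan, Hu and Tang \cite{FHT} on dynamic concave utilities. They penalize a drift $q$ by a convex core function, and apply the Fenchel--Legendre inequality along a solution of the backward equation driven by its conjugate. Test functions and Young-type inequalities turn a finite expected penalty into an Orlicz bound for the Girsanov density. For instance, the penalty $|q|^p$ with $p\ge2$ gives $L(\ln L)^{p/2}$; see \cite[Proposition 4.3]{FHT}. The de la Vall\'ee-Poussin theorem then prevents any loss of mass in the limit. We use similar tools for the core functions $\frac12|v|^2+\Lambda(A)$ and $|v|+\Lambda(A)$, which also penalize the covariance. There is now no Girsanov density, since a change of covariance makes the laws of the paths singular. However, the conjugate of $\Lambda$ is a Monge--Amp\`ere operator. A transport potential can therefore play the part of the backward equation, and it controls the densities of the time marginals.

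Several other ingredients have earlier sources. Monge--Amp\`ere equations underlie the classical proof of \eqref{eq:kr}, and Serre \cite{Se} tests positive tensors against transport potentials. Our Jacobian computation follows the transport proofs of logarithmic Sobolev inequalities in \cite{CE,CGH}. Differentiating a transport cost in time is standard for gradient flows \cite{AGS}, and $\Lambda$ occurs in transport on the Wiener space \cite{FU}. Density constraints are studied in \cite{DMSV}, and the reservoir point used below is a device from \cite{CM}. The constraint replaces the Calder\'on--Zygmund decomposition behind the finite-dimensional higher integrability theorem of \cite{FS}; an obstacle problem serves a similar purpose for Riesz transforms in \cite{OSS}. The new steps are Propositions \ref{pro:pot} and \ref{pro:diff}.

Section 2 fixes the notation and recalls three classical tools. Section 3 contains the results, with examples showing their sharpness. The proofs are given in Section 4.

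\section{Preliminaries}

Let $d\in\mathbb N\cup\{\infty\}$. The space $\R^d$ carries the product topology, and $|x|\in[0,\infty]$ is the $\ell^2$ norm. Let $\Sp^d$ be the set of symmetric nonnegative definite $d\times d$ matrices. A superscript $(n)$ denotes the first $n$ coordinates of a vector, the leading $n\times n$ block of a matrix, or the corresponding marginal of a measure. We write $H(\mu|\gamma)\in[0,\infty]$ for the relative entropy. For $p=1,2$, we let $W_p(\mu,\gamma)$ be the supremum over finite $n\le d$ of the Euclidean $p$-Wasserstein distances between $\mu^{(n)}$ and $\gamma^{(n)}$.

For $n<\infty$ and $A\in\Sp^n$, set $\Lambda(A):=\tr A-n-\ln\det A\in[0,\infty]$. This function is convex and vanishes at $I$. Comparing eigenvalues gives
\begin{equation}\label{eq:lam}
\tr A\le2n+2\Lambda(A),\qquad \tr\big[(A^{1/2}-I)^2\big]\le\Lambda(A).
\end{equation}
For a symmetric matrix $P<I$, the inequality $\Lambda(A^{1/2}(I-P)A^{1/2})\ge0$ is the Fenchel--Legendre inequality
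\begin{equation}\label{eq:fen}
\tr(AP)\le\Lambda(A)-\ln\det(I-P).
\end{equation}
Since $\det A^{(n+1)}\le A_{n+1,n+1}\det A^{(n)}$, the sequence $\Lambda(A^{(n)})$ is nondecreasing. For $A\in\Sp^\infty$ we call its limit $\Lambda(A)$. The limit is finite if and only if $A-I$ is a Hilbert--Schmidt operator on $\ell^2$ and $A$ is invertible.

An \emph{It\^o process with drift $b$ and covariance $a$} is a process $X_t=X_0+\int_0^tb_u\,\dif u+M_t$ in $\R^d$, on any filtered probability space. Here $b$ and $a$ are progressively measurable, and the coordinates of $M$ are continuous local martingales with $M_0=0$ and $\dif\langle M^i,M^j\rangle_t=a^{ij}_t\dif t$. The law at time $t$ of a standard Brownian motion in $\R^d$ is denoted by $\nu_t$.

Throughout the paper we fix real numbers $\beta_i\ge1$, and set
\[
\beta x:=(\beta_ix_i)_i,\qquad \gamma:=\bigotimes_i\mathcal N(0,1/\beta_i),\qquad
\LL_{v,A}\phi(x):=\tr\big(A\nabla^2\phi(x)\big)+(v-\beta x)\cdot\nabla\phi(x).
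\]
The introduction corresponds to $\beta\equiv1$. A \emph{test function} is a smooth function of finitely many coordinates with bounded first and second derivatives.

\begin{dfn}
A jointly measurable process $(X_s,v_s,A_s)$ in $\R^d\times\R^d\times\Sp^d$, indexed by an interval, is a \emph{flow} if the following hold. Each $X^i_s$ is integrable, each function $s\mapsto\E[|X_s^i|+|v_s|+\Lambda(A_s)]$ is integrable on compact subintervals, and
\begin{equation}\label{eq:flow}
\E[\phi(X_{s_1})]-\E[\phi(X_{s_0})]=\int_{s_0}^{s_1}\E\big[\LL_{v_s,A_s}\phi(X_s)\big]\,\dif s
\end{equation}
for all test functions $\phi$ and all $s_0<s_1$. We denote the law of $X_s$ by $\mu_s$.
\end{dfn}

\begin{ex}\label{ex:flows}
The definition covers three situations.

(i) Let $X$ be an It\^o process with drift $v_s-\beta X_s$ and covariance $2A_s$, where $X_0$ has integrable coordinates and $\E\int_0^T(|v_s|+\Lambda(A_s))\dif s<\infty$. It is a flow on $[0,T]$, by \eqref{eq:lam}, the variation of constants formula and It\^o's formula.

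(ii) Let $X$ be an It\^o process with $X_0=0$ and $\E\int_0^T(|b_t|+\Lambda(a_t))\dif t<\infty$. By It\^o's formula,
\begin{equation}\label{eq:scale}
s\longmapsto\big(X_t/\sqrt t,\ 2\sqrt t\,b_t,\ a_t\big),\qquad t=e^{2s},
\end{equation}
is a flow on $(-\infty,\frac12\ln T]$ with $\beta\equiv1$. Note that $\dif s=\dif t/(2t)$.

(iii) Let $v:\R^d\to\R^d$ and $A:\R^d\to\Sp^d$ be Borel maps. A probability measure $\mu$ is a \emph{stationary solution} if $|v|+\Lambda(A)\in L^1(\mu)$ and
\begin{equation}\label{eq:stat}
\int\LL_{v(x),A(x)}\phi(x)\,\mu(\dif x)=0,\qquad\phi\in C_c^\infty(\R^n).
\end{equation}
Here $n=d$ if $d<\infty$, and $n$ is arbitrary if $d=\infty$. Put $\langle x\rangle:=(1+|x^{(n)}|^2)^{1/2}$. Let $\chi$ be smooth, concave and zero near $+\infty$, with $0\le\chi'\le1$. Taking $\phi=\chi(\langle x\rangle)$ gives
\[
\int\chi'(\langle x\rangle)\frac{|x^{(n)}|^2}{\langle x\rangle}\,\dif\mu\le\int\big(\tr A^{(n)}+|v|\big)\,\dif\mu .
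\]
Letting $\chi'\uparrow1$, we see that the coordinates are integrable. A cut-off then extends \eqref{eq:stat} to all test functions. So if $X$ has law $\mu$, the constant process $(X,v(X),A(X))$ is a flow on $\R$.
\end{ex}

We shall use the following classical results.

\begin{pro}\label{pro:tools}
\begin{itemize}
\item[(i)] Let $m_1,m_2$ be finite measures of equal mass on Polish spaces. Let $C\ge0$ be continuous, with $C(x,y)\le C_1(x)+C_2(y)$ for some $C_j\in L^1(m_j)$. Then there are a coupling $\pi$ minimizing $\int C\,\dif\pi$ and functions $\varphi\in L^1(m_1)$, $\psi\in L^1(m_2)$ such that $\varphi(x)=\inf_y\{C(x,y)+\psi(y)\}$ for all $x$, and $\varphi(x)=C(x,y)+\psi(y)$ for $\pi$-a.e. $(x,y)$.

\item[(ii)] Let $\varphi-|\cdot|^2/2$ be concave on $\R^n$. At almost every point, $\varphi$ has a second-order Taylor expansion with Hessian $\nabla^2\varphi$, and $\nabla\varphi$ is differentiable relative to its domain, with derivative $\nabla^2\varphi$. The distributional Hessian of $\varphi$ is a measure bounded above by $\nabla^2\varphi(x)\dif x$.

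\item[(iii)] Let $\Phi:\R_+\to\R_+$ be continuous and convex, with $\Phi(x)/x\to\infty$ as $x\to\infty$. Suppose that probability measures $f_m\gamma$ converge weakly to $\mu$, and that $l:=\liminf_m\int\Phi(f_m)\dif\gamma<\infty$. Then $\mu=f\gamma$ and $\int\Phi(f)\dif\gamma\le l$.
\end{itemize}
\end{pro}

\begin{proof}
Assertions (i) and (ii) are the Kantorovich duality and Alexandrov's theorem; see \cite[Theorems 5.10 and 14.25]{Vi}. In (iii), a subsequence realizing $l$ is uniformly integrable by the de la Vall\'ee-Poussin theorem. It has a weak limit point $f$ in $L^1(\gamma)$, and necessarily $\mu=f\gamma$. The bound follows from the weak lower semicontinuity of convex integrals.
\end{proof}

We apply (iii) to $x\ln x-x+1$, to $x^{1+\alpha}$ and to $x[\ln(1+x)]^\alpha$, where $\alpha>0$. The last function is convex because $(2+x)\ln(1+x)\ge2x$.

\section{Main results}

\subsection{Statement of the main results}

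The first theorem concerns general flows. None of its constants depends on $d$ or $\beta$.

\begin{thm}\label{thm:flow}
Let $(X_s,v_s,A_s)$ be a flow on an interval containing $[s_0,s_1]$.
\begin{itemize}
\item[(i)] If $W_1(\mu_{s_0},\gamma)<\infty$, then $\mu_s=f_s\gamma$ for a.e. $s\in[s_0,s_1]$, and
\[
\int_{s_0}^{s_1}\!\!\int f_s\sqrt{2\ln(1+f_s)}\,\dif\gamma\,\dif s\le W_1(\mu_{s_0},\gamma)+\E\int_{s_0}^{s_1}\big(|v_s|+\Lambda(A_s)+3\big)\dif s .
\]
\item[(ii)] We have
\[
\int_{s_0}^{s_1}H(\mu_s|\gamma)\,\dif s\le\frac12W_2^2(\mu_{s_0},\gamma)+\E\int_{s_0}^{s_1}\Big(\frac12|v_s|^2+\Lambda(A_s)\Big)\dif s .
\]
\item[(iii)] Suppose that the flow is defined on $(-\infty,s_1]$, that $\sup_s\E|X_s^i|<\infty$ for each $i$, and that $1+2|v|^2+\Lambda(A)\le N$ for a constant $N$. Then $\mu_s=f_s\gamma$ for a.e. $s$, and
\[
\frac18\int_{-\infty}^{s_1}e^{(s-s_1)/8}\int f_s^{\,1+1/(14N)}\,\dif\gamma\,\dif s\le5 .
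\]
\end{itemize}
\end{thm}

The next theorem and its corollary answer the first question of the introduction.

\begin{thm}\label{thm:ito}
Let $X$ be an It\^o process in $\R^d$, $d\le\infty$, with $X_0=0$, drift $b$ and covariance $a$.
\begin{itemize}
\item[(i)] If $\int_0^T(|b_t|+\Lambda(a_t))\dif t<\infty$ almost surely, then ${\rm Law}(X_t)\ll\nu_t$ for a.e. $t\in[0,T]$.
\item[(ii)] We have
\[
\int_0^TH\big({\rm Law}(X_t)\,|\,\nu_t\big)\,\dif t\le\E\int_0^T\Big[2T|b_t|^2+\Big(1+2\ln\frac Tt\Big)\Lambda(a_t)\Big]\dif t .
\]
\item[(iii)] If $1+8T|b|^2+\Lambda(a)\le N$ for a constant $N$, then \eqref{eq:main} holds for every Borel function $g$ on $[0,T]\times\R^d$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:weak}
Let $b:[0,T]\times\R^\infty\to\R^\infty$ and $a:[0,T]\times\R^\infty\to\Sp^\infty$ be Borel maps such that $|b|+\Lambda(a)$ is bounded. For every $x_0\in\R^\infty$ there is, on some filtered probability space, an It\^o process $X$ with $X_0=x_0$, drift $b(t,X_t)$ and covariance $a(t,X_t)$.
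\end{cor}

The last theorem answers the second question, and removes the regularity of $A$ from the stationary problem.

\begin{thm}\label{thm:stat}
Let $\mu$ be a stationary solution on $\R^d$, $d\le\infty$, in the sense of Example \ref{ex:flows}(iii).
\begin{itemize}
\item[(i)] We have $\mu=f\gamma$, and \eqref{eq:main2} holds.
\item[(ii)] We have $H(\mu|\gamma)\le\int\big(\frac12|v|^2+\Lambda(A)\big)\dif\mu$.
\item[(iii)] If $1+2|v|^2+\Lambda(A)\le N$, then $\int f^{1+1/(14N)}\dif\gamma\le5$.
\item[(iv)] For each $p>1$ there is a constant $C_p$, depending only on $p$, such that
\[
\int f\,[\ln(1+f)]^{p/2}\,\dif\gamma\le C_p\int\big(1+|v|+\Lambda(A)\big)^p\,\dif\mu .
\]
\end{itemize}
\end{thm}

Table \ref{tab} compares Theorem \ref{thm:stat} with the results recalled in the introduction.

\begin{table}[h]
\centering
\caption{The stationary equation; $\alpha$ is the exponent in \eqref{eq:alpha}.}\label{tab}
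\begin{tabular}{|l|l|l|}
\hline
Setting & Earlier result & Theorem \ref{thm:stat}\\
\hline
$A=I$, $|v|\in L^1(\mu)$ & $\alpha<1/4$ \cite{BSS} & $\alpha=1/2$, optimal\\
\hline
$A=I$, $|v|\in L^p(\mu)$, $p>2$ & $\alpha<\min\{2,(p+2)/4\}$ \cite{BKS} & $\alpha=p/2$, optimal\\
\hline
Variable $A$, $d=\infty$ & $\mu\ll\gamma$ for regular $A$ \cite{BKR} & $\mu\ll\gamma$ for Borel $A$\\
\hline
\end{tabular}
\end{table}

\subsection{Examples and remarks}

\begin{ex}
Girsanov's theorem does not apply in the following two cases.

(i) Let $d=\infty$, $b=0$ and $a_t=I+e_t\otimes e_t$, where $e$ is any progressively measurable unit vector in $\ell^2$. Then $\Lambda(a_t)=1-\ln2$, so \eqref{eq:main} holds with $p=29$. The same is true for diagonal $a_t$ with entries $1\pm1/(2i)$ and arbitrary progressively measurable signs. In that case $a_t-I$ is not of trace class.

(ii) Consider the heat equation $\dif X_s=(\Delta X_s+v_s)\dif s+\sqrt{2A_s}\,\dif W_s$ in $L^2(0,1)$, with Dirichlet conditions, a cylindrical Wiener process $W$ and $X_0=x_0$. In the sine basis, $\beta_i=\pi^2i^2$ and $\gamma$ is the law of the Brownian bridge. By Example \ref{ex:flows}(i) and Theorem \ref{thm:flow}(ii),
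\[
\int_0^TH(\mu_s|\gamma)\,\dif s\le\frac{|x_0|^2}2+\frac1{12}+\E\int_0^T\Big(\frac12|v_s|^2+\Lambda(A_s)\Big)\dif s .
\]
\end{ex}

\begin{ex}\label{ex:sharp}
The results are sharp in several respects. Take $\beta\equiv1$.

(i) For constant coefficients, $X_t$ has law $\mathcal N(tb,ta)$. The hypothesis of Theorem \ref{thm:ito}(i) is then necessary, by the Feldman--H\'ajek theorem.

(ii) Let $d=1$, $b=0$, and let $a>1$ be constant. The density of $\mathcal N(0,ta)$ with respect to $\nu_t$ lies in $L^{p/(p-1)}(\nu_t)$ only if $p>a$. Here $N=a-\ln a$, so the exponent in \eqref{eq:main} must grow linearly in $N$.

(iii) Let $A=I$ and let $v$ be constant. Under $\mu=\mathcal N(v,I)$, the variable $\ln f$ has law $\mathcal N(|v|^2/2,|v|^2)$. The left side of \eqref{eq:main2} is therefore asymptotic to $|v|$ as $|v|\to\infty$. Thus the coefficient $1$ of $|v|$ in \eqref{eq:main2} is optimal.

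(iv) Let $d=1$, $A=1$, $p\ge1$ and $\alpha>p/2$. Let $\mu$ have a Lebesgue density $\varrho$ proportional to $(1+x^2)^{-\alpha-1/2}$. It is a stationary solution for $v=x+\varrho'/\varrho$, and $v\in L^p(\mu)$. Since $\ln f\sim x^2/2$ at infinity, the integral \eqref{eq:alpha} diverges. Thus the exponent $p/2$ cannot be increased.

(v) Let $d<\infty$. Let $V$ be smooth, with $\nabla^2V$ bounded and uniformly positive, and let $\mu$ be the image of $\gamma$ under $(\nabla V)^{-1}$. Set $A:=(\nabla^2V)^{-1}$ and $v:=x-\nabla V$; this is the diffusion studied in \cite{Ko}. Gaussian integration by parts for the field $\nabla\phi\circ(\nabla V)^{-1}$ gives
\[
\int\tr(A\nabla^2\phi)\,\dif\mu=\int\nabla V\cdot\nabla\phi\,\dif\mu
\]
whenever $\nabla^2\phi$ is bounded. So $\mu$ is a stationary solution. The choice $\phi=|x|^2/2-V$ gives $\int\tr(A-I)\dif\mu=\int\nabla V\cdot v\,\dif\mu$. Since $\ln f=\nabla V\cdot v+\frac12|v|^2-\ln\det A$, equality holds in Theorem \ref{thm:stat}(ii). For every such $\mu$ we obtain a dual representation with an attained minimum:
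\[
H(\mu|\gamma)=\min\Big\{\int\Big(\frac12|v|^2+\Lambda(A)\Big)\dif\mu:\ \mu\text{ is a stationary solution for }(v,A)\Big\}.
\]
\end{ex}

\begin{rmk}
(i) Absolute continuity can fail at a given time, even for $d=1$, $b=0$ and a continuous, uniformly elliptic $a(t,x)$; see \cite{FK}. So ``almost every $t$'' cannot be improved in Theorem \ref{thm:ito}.

(ii) When $v=0$ and $\beta\equiv1$, equation \eqref{eq:stat} says that $A$ is a Stein kernel of $\mu$. Theorem \ref{thm:stat}(ii) bounds the entropy by a positive Stein kernel alone. The inequality of \cite{LNP} allows general kernels, but also involves the Fisher information.

(iii) We make no claim of uniqueness in Corollary \ref{cor:weak}. Also, the Hilbert--Schmidt condition excludes noise acting by pointwise multiplication in the heat equation.
\end{rmk}

\section{Proof of the main results}

\subsection{Two auxiliary propositions}

For $R>0$ and $r\ge0$, set
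\[
k=k(r):=(1+r^2/R^2)^{-1/2},\qquad c(r):=R^2\Big(\frac1k-1\Big)=\frac{kr^2}{1+k}.
\]
Then $c(r)\le\min\{kr^2,\,Rr,\,r^2/2\}$. On $\R^n$, the smooth function $z\mapsto c(|z|)$ has gradient $k(|z|)z$, which is a diffeomorphism onto the open ball of radius $R$. Its Hessian has the eigenvalue $k^3$ once and the eigenvalue $k$ with multiplicity $n-1$. For $y\in\R$ and $u\ge0$, put
\[
Q(r,y,u):=k\Big(y+\frac{r^2}2+2\ln k-ru\Big).
\]

We need two inequalities of Young type. First, if $R=1$, then
\begin{equation}\label{eq:Y1}
Q(r,y,u)\ge\sqrt{2y^+}-y^--u-1 .
\end{equation}
Indeed, with $\theta=1/k\ge1$ we have $Q=(y/\theta+\theta/2)-(\frac12+2\ln\theta)/\theta-kru$. The first bracket is at least $\sqrt{2y^+}-y^-$. Moreover, $(\frac12+2\ln\theta)/\theta\le2e^{-3/4}<1$ and $kr\le1$.

Second, if $\eta,\rho\ge0$ and $\sigma:=\frac12-R^{-2}-\eta-\rho>0$, then
\begin{equation}\label{eq:Y2}
Q(r,y,u)\ge y\wedge(2\eta R^2)+\rho\,c(r)-\frac{u^2}{4\sigma}.
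\end{equation}
Indeed, $2\ln k\ge-r^2/R^2$, so $Q\ge k(y+\eta r^2)+\rho kr^2+k(\sigma r^2-ru)$. It remains to check that $k(y+\eta r^2)\ge y$ when $y\le2\eta R^2$. This is clear for $y\le0$, and follows from $1/k\le1+r^2/(2R^2)$ for $y>0$.

Let $n<\infty$ and $\lambda>0$. When working on $\R^n$, we write $\gamma$ for $\gamma^{(n)}$. For a probability measure $\mu$ on $\R^n$ with finite first moment, define
\[
\TT(\mu):=\inf\Big\{\int c(|x-y|)\,\dif\pi:\ \pi\text{ has first marginal }\mu\text{ and second marginal at most }e^\lambda\gamma\Big\}.
\]

\begin{pro}\label{pro:pot}
Let $\mu=f\gamma$ have a finite first moment, with $f$ positive and continuous. There are a Borel function $r\ge0$ and an $R$-Lipschitz function $\varphi\ge0$, with $\varphi-|\cdot|^2/2$ concave, such that the following hold for $S:=\{\varphi>0\}$.
\begin{itemize}
\item[(a)] $\TT(\mu)=\int_Sc(r)\,\dif\mu$, and $\TT(\mu')-\TT(\mu)\ge\int\varphi\,\dif(\mu'-\mu)$ for every probability measure $\mu'$ with finite first moment.
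\item[(b)] For almost every $x$, all $v\in\R^n$ and all positive definite $A$,
\[
\LL_{v,A}\varphi(x)\le\one_S(x)\big[\Lambda(A)-Q\big(r(x),\ln f(x)-\lambda,|v|\big)\big].
\]
\item[(c)] $\ln f\le\lambda$ almost everywhere outside $S$, and
\[
\int_S(\ln f-\lambda)^-\dif\mu\le\frac{\mu(S)}e,\qquad\mu(S)\le2\mu(\ln f>\lambda-1).
\]
\end{itemize}
\end{pro}

\begin{proof}
\emph{Step 1: the potential.} Add to $\R^n$ an isolated point $\partial$, which can be sent anywhere at zero cost. Then $\TT(\mu)$ is the optimal cost of transporting $\mu+(e^\lambda-1)\delta_\partial$ to $e^\lambda\gamma$. Take $\pi,\varphi,\psi$ from Proposition \ref{pro:tools}(i), and add a constant to both functions so that $\varphi(\partial)=0$. Then $\psi\ge0$, and
\[
\varphi(x)=\inf_y\{c(|x-y|)+\psi(y)\},\qquad x\in\R^n .
\]
Hence $0\le\varphi\le\psi$, the function $\varphi$ is $R$-Lipschitz, and $\varphi-|\cdot|^2/2$ is concave. Moreover, $\TT(\mu')\ge\int\varphi\,\dif\mu'-e^\lambda\int\psi\,\dif\gamma$, with equality for $\mu'=\mu$. This proves the second part of (a).

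\emph{Step 2: the Jacobian.} The measure $\mu$ is equivalent to the Lebesgue measure. So for almost every $x$, the expansions in Proposition \ref{pro:tools}(ii) hold and the infimum above is attained at some $y$. Put $z:=x-y$, $r:=|z|$ and $k:=k(r)$, and let $K$ be the Hessian of $c(|\cdot|)$ at $z$. The function $c(|\cdot-y|)+\psi(y)$ touches $\varphi$ from above at $x$. Therefore
\[
\nabla\varphi(x)=kz,\qquad\nabla^2\varphi(x)\le K\le kI .
\]
The first relation determines $y=F(x)$. The map $F$ is differentiable at $x$ relative to its domain, with derivative $J=K^{-1}(K-\nabla^2\varphi(x))$. It induces $\pi$ on $\R^n\times\R^n$, so the image of $\mu$ under $F$ is at most $e^\lambda\gamma$. If $D_\eps$ is the ball of radius $\eps$ centred at $0$, we get
\[
\mu(x+D_\eps)\le e^\lambda\gamma\big(y+JD_\eps+D_{o(\eps)}\big).
\]
Divide by the volume of $D_\eps$ and let $\eps\to0$. This gives
\[
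f(x)e^{-x\cdot\beta x/2}\le e^\lambda e^{-y\cdot\beta y/2}\det J .
\]
In particular $\det J>0$, so $\nabla^2\varphi(x)<kI$. Since $z\cdot\beta z\ge r^2$ and $\det K=k^{n+2}$, it follows that
\begin{equation}\label{eq:jac}
\ln f(x)-\lambda\le\beta x\cdot z-\frac{r^2}2-2\ln k+\ln\det\big(I-k^{-1}\nabla^2\varphi(x)\big).
\end{equation}

\emph{Step 3: duality.} Apply \eqref{eq:fen} with $P=k^{-1}\nabla^2\varphi(x)$ to the last term of \eqref{eq:jac}, and multiply by $k$:
\[
\tr\big(A\nabla^2\varphi(x)\big)-\beta x\cdot\nabla\varphi(x)\le k\Lambda(A)-k\Big(\ln f(x)-\lambda+\frac{r^2}2+2\ln k\Big).
\]
As $k\le1$ and $v\cdot\nabla\varphi(x)\le kr|v|$, this proves (b) on $S$. At almost every point of $\{\varphi=0\}$ we have $\nabla\varphi=0$ and $\nabla^2\varphi=0$, by the Lebesgue density theorem. There (b) is trivial, $r=0$, and \eqref{eq:jac} reads $\ln f\le\lambda$. The first part of (a) also follows.

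\emph{Step 4: the size of $S$.} For $\pi$-a.e. $(x,y)$ with $\psi(y)>0$, the contact equality forces $x\ne\partial$ and $\varphi(x)>0$. Since $S\subset\{\psi>0\}$, we obtain
\[
e^\lambda\gamma(S)\le e^\lambda\gamma(\psi>0)\le\mu(S).
\]
Both $f(\ln f-\lambda)^-$ and $f\one_{\{\ln f\le\lambda-1\}}$ are bounded by $e^{\lambda-1}$. Their $\gamma$-integrals over $S$ are therefore at most $\mu(S)/e$. This gives the two inequalities in (c), because $1-1/e>1/2$.
\end{proof}

We now regularize a flow. For an integer $m\ge2$, let $n:=m\wedge d$ and $\delta:=1/m$. Let $G$ have law $\gamma^{(n)}$ and be independent of the flow. Set
\[
\bar X_s:=\sqrt{1-\delta}\,X_s^{(n)}+\sqrt\delta\,G,\qquad\bar v_s:=\sqrt{1-\delta}\,v_s^{(n)},\qquad\bar A_s:=(1-\delta)A_s^{(n)}+\delta I .
\]
Then $|\bar v_s|\le|v_s|$ and $\Lambda(\bar A_s)\le\Lambda(A_s)$. The law of $\bar X_s$ has a positive continuous density $\bar f_s$ with respect to $\gamma^{(n)}$. If $\bar f_s$ is viewed as a function on $\R^d$, then $\bar f_s\gamma\to\mu_s$ weakly as $m\to\infty$. Write
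\[
\TT_s:=\TT\big({\rm Law}(\bar X_s)\big),\qquad\ell_s:=\ln\bar f_s(\bar X_s).
\]
The regularization fixes $\gamma^{(n)}$ and does not increase Wasserstein distances. Hence
\begin{equation}\label{eq:TW}
0\le\TT_s\le\min\Big\{R\,W_1\big(\mu_s^{(n)},\gamma^{(n)}\big),\ \frac12W_2^2\big(\mu_s^{(n)},\gamma^{(n)}\big)\Big\}.
\end{equation}

\begin{pro}\label{pro:diff}
Fix $m$, $R$ and $\lambda$. The function $s\mapsto\TT_s$ is locally absolutely continuous. For a.e. $s$ there is an event $O_s$ with
\begin{equation}\label{eq:O}
\p(O_s)\le2\,\p(\ell_s>\lambda-1)
\end{equation}
such that the following hold. If $R=1$, then
\begin{equation}\label{eq:K1}
\TT_s'+\E\sqrt{2(\ell_s-\lambda)^+}\le\E\Big[\one_{O_s}\Big(|v_s|+\Lambda(A_s)+\frac32\Big)\Big].
\end{equation}
If $R\ge4$, then
\begin{align}
\TT_s'+\E\big[(\ell_s-\lambda)\wedge2R\big]&\le\E\Big[\frac{|v_s|^2}{2-4R^{-1}-4R^{-2}}+\Lambda(A_s)\Big],\label{eq:K2}\\
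\TT_s'+\frac18\TT_s+\E\Big[(\ell_s-\lambda)^+\wedge\frac{R^2}4\Big]&\le\E\big[\one_{O_s}\big(1+2|v_s|^2+\Lambda(A_s)\big)\big].\label{eq:K3}
\end{align}
\end{pro}

\begin{proof}
For an $R$-Lipschitz function $\varphi$ on $\R^n$, let $\bar\varphi(x):=\E[\varphi(\sqrt{1-\delta}\,x+\sqrt\delta\,G)]$. This is a test function, its first two derivatives are bounded uniformly in $\varphi$, and $\E[\varphi(\bar X_s)]=\E[\bar\varphi(X_s)]$. Proposition \ref{pro:pot}(a), applied at both times, gives
\[
|\TT_s-\TT_u|\le\sup_\varphi\big|\E[\bar\varphi(X_s)]-\E[\bar\varphi(X_u)]\big| .
\]
Absolute continuity now follows from \eqref{eq:flow} and \eqref{eq:lam}.

Let $s$ be an interior point at which $\TT$ is differentiable, and which is a Lebesgue point of the $L^1(\p)$-valued map $u\mapsto(X_u^{(n)},v_u^{(n)},A_u^{(n)})$. Almost every $s$ has these properties. For a test function $\phi$ on $\R^n$, the functional $(X,v,A)\mapsto\E[\LL_{v,A}\phi(X)]$ is continuous on $L^1(\p)$ and has at most linear growth. Hence, for \emph{every} such $\phi$, the function $u\mapsto\E[\phi(X_u)]$ has derivative $\E[\LL_{v_s,A_s}\phi(X_s)]$ at $s$.

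Take $\varphi,r,S$ from Proposition \ref{pro:pot} for the law of $\bar X_s$. By (a), the function $u\mapsto\TT_u-\E[\bar\varphi(X_u)]$ is minimal at $s$. Thus
\[
\TT_s'=\E\big[\LL_{v_s,A_s}\bar\varphi(X_s)\big].
\]
Fix $x\in\R^n$ and put $\xi:=\sqrt{1-\delta}\,x+\sqrt\delta\,G$. Let $\Sigma$ be the integral of the Lebesgue density of $\xi$ against the distributional Hessian of $\varphi$. Differentiation and Gaussian integration by parts give
\[
\nabla\bar\varphi(x)=\sqrt{1-\delta}\,\E[\nabla\varphi(\xi)],\qquad
\nabla^2\bar\varphi(x)=(1-\delta)\Sigma,\qquad
\E\big[\sqrt\delta\,\beta G\cdot\nabla\varphi(\xi)\big]=\delta\tr\Sigma .
\]
By Proposition \ref{pro:tools}(ii), $\Sigma\le\E[\nabla^2\varphi(\xi)]$. So for fixed $(v,A)$, with $(\bar v,\bar A)$ defined as above,
\[
\LL_{v,A}\bar\varphi(x)=\tr(\bar A\Sigma)+\E\big[(\bar v-\beta\xi)\cdot\nabla\varphi(\xi)\big]\le\E\big[\LL_{\bar v,\bar A}\varphi(\xi)\big].
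\]
Set $O_s:=\{\bar X_s\in S\}$. The independence of $G$ and Proposition \ref{pro:pot}(b) yield
\begin{equation}\label{eq:key}
\TT_s'+\E\big[\one_{O_s}Q\big(r(\bar X_s),\ell_s-\lambda,|v_s|\big)\big]\le\E\big[\one_{O_s}\Lambda(A_s)\big].
\end{equation}
Proposition \ref{pro:pot}(c) gives \eqref{eq:O}. It also shows that $\ell_s\le\lambda$ outside $O_s$, and that $\E[\one_{O_s}(\ell_s-\lambda)^-]\le\p(O_s)/e$.

With these facts, \eqref{eq:key} and \eqref{eq:Y1} give \eqref{eq:K1}. Using \eqref{eq:Y2} with $\eta=1/R$ and $\rho=0$ gives \eqref{eq:K2}. Finally, use \eqref{eq:Y2} with $\eta=\rho=1/8$, so that $\sigma\ge1/8$. Since $\E[\one_{O_s}c(r(\bar X_s))]=\TT_s$, we obtain \eqref{eq:K3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}}

It is enough to prove each estimate with $\bar f_s$ in place of $f_s$, for every $m$. Indeed, let $\Phi$ be the relevant convex function. If the right side of the estimate is finite, then Fatou's lemma shows that $\liminf_m\int\Phi(\bar f_s)\dif\gamma$ is finite for a.e. $s$ and satisfies the same integral bound. Proposition \ref{pro:tools}(iii) then gives both the density $f_s$ and the estimate.

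(i) Integrate \eqref{eq:K1} over $[s_0,s_1]$, use \eqref{eq:TW}, and let $\lambda\downarrow0$. We get
\[
\int_{s_0}^{s_1}\E\sqrt{2\ell_s^+}\,\dif s\le W_1(\mu_{s_0},\gamma)+\E\int_{s_0}^{s_1}\Big(|v_s|+\Lambda(A_s)+\frac32\Big)\dif s .
\]
The assertion follows from
\begin{equation}\label{eq:log}
\sqrt{2\ln(1+x)}\le\sqrt{2(\ln x)^+}+\frac32,\qquad x>0 .
\end{equation}

(ii) Assume that the right side is finite. Integrate \eqref{eq:K2}, use \eqref{eq:TW}, and let $R\uparrow\infty$ and then $\lambda\downarrow0$. Monotone convergence applies because $\E[\ell_s^-]\le1/e$. Since $\E[\ell_s]=H(\bar f_s\gamma|\gamma)$, this is the required bound.

(iii) Let $\varpi(\dif s):=\frac18e^{(s-s_1)/8}\dif s$, a probability measure on $(-\infty,s_1]$, and put
\[
q(y):=\int\p(\ell_s>y)\,\varpi(\dif s).
\]
Choose $R^2=24N$, so that $R\ge4$. By \eqref{eq:K3} and \eqref{eq:O},
\[
\TT_s'+\frac18\TT_s+6N\,\p(\ell_s>\lambda+6N)\le2N\,\p(\ell_s>\lambda-1)\quad\text{for a.e. }s .
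\]
Integrate against $\varpi$ over $[u,s_1]$. The first two terms contribute $\frac18(\TT_{s_1}-e^{(u-s_1)/8}\TT_u)$. For fixed $m$, the function $\TT_u$ is bounded, by \eqref{eq:TW} and the moment assumption. Letting $u\to-\infty$, we obtain
\[
q(\lambda+6N)\le\frac13\,q(\lambda-1),\qquad\lambda>0 .
\]
As $N\ge1$, induction gives $q(7Nj)\le3^{-j}$ for all integers $j\ge0$. Therefore
\[
\iint\bar f_s^{\,1+1/(14N)}\dif\gamma\,\varpi(\dif s)=\int\E\big[e^{\ell_s/(14N)}\big]\varpi(\dif s)\le1+\sum_{j\ge0}e^{(j+1)/2}\,3^{-j}<5 .
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:ito}}

Take $\beta\equiv1$. Suppose first that
\begin{equation}\label{eq:int}
\E\int_0^T\big(|b_t|+\Lambda(a_t)\big)\dif t<\infty ,
\end{equation}
so that \eqref{eq:scale} is a flow. Denote by $\tilde\mu_t$ the law of $X_t/\sqrt t$. Scaling by $\sqrt t$ takes the pair $(\tilde\mu_t,\gamma)$ to $({\rm Law}(X_t),\nu_t)$. It preserves absolute continuity and the integral of every function of the density.

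For finite $n\le d$, the matrix $a^{(n)}$ is invertible almost everywhere. By L\'evy's theorem, $\tilde B:=\int_0^\cdot(a_u^{(n)})^{-1/2}\dif M_u^{(n)}$ is a Brownian motion in $\R^n$, and
\[
X_t^{(n)}-\tilde B_t=\int_0^tb_u^{(n)}\dif u+\int_0^t\big((a_u^{(n)})^{1/2}-I\big)\dif\tilde B_u .
\]
This coupling and \eqref{eq:lam} show that, for $t>0$,
\begin{align}
\sqrt t\,W_1(\tilde\mu_t,\gamma)&\le\E\int_0^t|b_u|\dif u+\Big(\E\int_0^t\Lambda(a_u)\dif u\Big)^{1/2},\label{eq:W1}\\
W_2^2(\tilde\mu_t,\gamma)&\le2\,\E\int_0^t|b_u|^2\dif u+\frac2t\,\E\int_0^t\Lambda(a_u)\dif u .\label{eq:W2}
\end{align}

(i) Under \eqref{eq:int}, the assertion follows from \eqref{eq:W1} and Theorem \ref{thm:flow}(i). In general, let
\[
\tau_j:=T\wedge\inf\Big\{t:\int_0^t\big(|b_u|+\Lambda(a_u)\big)\dif u\ge j\Big\}.
\]
Enlarge the space to carry an independent Brownian motion $B$. The It\^o process $X_{t\wedge\tau_j}+B_t-B_{t\wedge\tau_j}$ satisfies \eqref{eq:int}, and equals $X$ on $\{\tau_j=T\}$. Hence, for $t$ outside one null set, every $\nu_t$-null Borel set $D$ satisfies $\p(X_t\in D)\le\p(\tau_j<T)$ for all $j$. The right side tends to zero.

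(ii) We may assume that the right side is finite, and then \eqref{eq:int} holds. For $0<u<T$, Theorem \ref{thm:flow}(ii) gives
\[
\int_u^TH(\tilde\mu_t|\gamma)\frac{\dif t}t\le W_2^2(\tilde\mu_u,\gamma)+\E\int_u^T\big(2t|b_t|^2+\Lambda(a_t)\big)\frac{\dif t}t .
\]
Integrating over $u\in(0,T)$ removes the two factors $1/t$. By \eqref{eq:W2},
\[
\int_0^TW_2^2(\tilde\mu_u,\gamma)\,\dif u\le\E\int_0^T\Big[2(T-t)|b_t|^2+2\Lambda(a_t)\ln\frac Tt\Big]\dif t .
\]
Adding the two contributions proves (ii).

(iii) The flow \eqref{eq:scale} satisfies $1+2|v|^2+\Lambda(A)\le N$. Its coordinates are bounded in $L^1$ by \eqref{eq:W1}. In the variable $t$, the measure $\varpi$ is $(t/T)^{1/16}\dif t/(16t)$, which dominates $\dif t/(16T)$. So Theorem \ref{thm:flow}(iii) shows that the density $f_t$ of ${\rm Law}(X_t)$ with respect to $\nu_t$ satisfies
\[
\frac1T\int_0^T\!\!\int f_t^{\,1+1/(14N)}\dif\nu_t\,\dif t\le80 .
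\]
The exponent conjugate to $1+1/(14N)$ is $1+14N$, and H\"older's inequality gives \eqref{eq:main}.\qed

\subsection{Proof of Corollary \ref{cor:weak}}

With \eqref{eq:main} at hand, we can follow Krylov's approximation argument \cite{Kr}. After a translation, assume that $x_0=0$. Let $|b|+\Lambda(a)\le K$, and put $\Gamma:=\nu_t(\dif x)\dif t$.

The pair $(b^{(n)},a^{(n)})$ takes values in the compact convex set $\{(v,A)\in\R^n\times\Sp^n:|v|+\Lambda(A)\le K\}$. Approximate it within $1/n$ in $L^1(\Gamma)$ by a continuous map of $t$ and finitely many coordinates. Compose this map with the nearest-point projection onto that set. Then complete the vector by zeros and the matrix by an identity block. We obtain continuous coefficients $(b_n,a_n)$ with $|b_n|+\Lambda(a_n)\le K$. Their entries are uniformly bounded, and converge in $\Gamma$-measure to those of $(b,a)$.

A finite-dimensional martingale problem with bounded continuous coefficients has a solution \cite[Theorem 6.1.7]{SV}. Adding independent Brownian coordinates, we get It\^o processes $X^n$ starting from $0$, with drift $b_n(t,X^n_t)$ and covariance $a_n(t,X^n_t)$. Their laws are tight in $C([0,T])^{\mathbb N}$. Let $X$ be the limit in law of a subsequence. By Theorem \ref{thm:ito}(iii), there are $C$ and $p$, independent of $n$, such that
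\begin{equation}\label{eq:unif}
\E\int_0^T|g(t,X_t^n)|\,\dif t\le C\|g\|_{L^p(\Gamma)} .
\end{equation}
This inequality passes to $X$ for bounded continuous $g$. It extends to bounded Borel $g$ by approximation in $L^p$ of the sum of $\Gamma$ and the occupation measure of $X$.

Let $\phi$ be a bounded test function. Put $g:=\frac12\tr(a\nabla^2\phi)+b\cdot\nabla\phi$, and define $g_n$ in the same way from $(b_n,a_n)$. Then $g_n\to g$ in $L^p(\Gamma)$. For $s<t$ and a continuous function $\Xi$ of the path up to time $s$ with $|\Xi|\le1$,
\[
\E\Big[\Xi(X^n)\Big(\phi(X^n_t)-\phi(X^n_s)-\int_s^tg_n(u,X^n_u)\dif u\Big)\Big]=0 .
\]
Replace $g_n$ by a bounded continuous function $\tilde g$, pass to the limit, and then replace $\tilde g$ by $g$. By \eqref{eq:unif} for $X^n$ and for $X$, the total error is at most $2C\|g-\tilde g\|_{L^p(\Gamma)}$, which can be made arbitrarily small. Thus $X$ solves the martingale problem for $(b,a)$, and so it is an It\^o process with the required coefficients.\qed

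\subsection{Proof of Theorem \ref{thm:stat}}

Use the constant flow of Example \ref{ex:flows}(iii). Assertion (iii) is a special case of Theorem \ref{thm:flow}(iii). For the other assertions, Proposition \ref{pro:tools}(iii) again allows us to work with the regularized density. We have $\TT'_s=0$, and we drop the index $s$. Put
\[
h:=\sqrt{2\ell^+},\qquad\Theta:=|v(X)|+\Lambda(A(X))+\frac32 .
\]
Letting $\lambda\downarrow0$ in \eqref{eq:K1} gives $\E[h]\le\E[\Theta]$. Together with \eqref{eq:log}, this proves (i). Letting $R\uparrow\infty$ and $\lambda\downarrow0$ in \eqref{eq:K2} proves (ii).

For (iv) we estimate the oscillation of a rearrangement, as in \cite{BDS}. Let $h^*$ be the nonincreasing rearrangement of $h$ on $(0,1)$, and let $h^{**}(u):=u^{-1}\int_0^uh^*$. Define $\Theta^*$ and $\Theta^{**}$ in the same way. Fix $u\in(0,1)$, and apply Proposition \ref{pro:diff} with $R=1$ and $\lambda:=1+h^*(u)^2/2$. By \eqref{eq:O},
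\[
\p(O)\le2\,\p\big(h>h^*(u)\big)\le2u,\qquad\text{so}\qquad\E[\one_O\Theta]\le2u\,\Theta^{**}(u).
\]
On the other hand, $\sqrt{2(\ell-\lambda)^+}\ge(h-h^*(u)-\sqrt2)^+$. The expectation of the last variable is at least $u(h^{**}(u)-h^*(u)-\sqrt2)$. Thus \eqref{eq:K1} gives
\[
h^{**}(u)-h^*(u)\le2\Theta^{**}(u)+\sqrt2\le3\Theta^{**}(u).
\]
Since $-u\,(h^{**})'(u)=h^{**}(u)-h^*(u)$ almost everywhere and $h^{**}(1)=\E[h]$, we obtain
\[
h^*(u)\le h^{**}(u)\le\E[\Theta]+3\int_u^1\Theta^{**}(w)\frac{\dif w}w .
\]
Hardy's two inequalities now yield
\[
\|h\|_{L^p}\le\Big(1+\frac{3p^2}{p-1}\Big)\|\Theta\|_{L^p}.
\]
Together with \eqref{eq:log}, this proves (iv).\qed

\end{document}
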